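\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\To}{{\mathbb T}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{{\mathcal H}}
\newcommand{\Es}{{\mathcal E}}
\newcommand{\Ts}{{\mathcal T}}
\newcommand{\step}[1]{\par\vskip6pt\noindent{\bf #1}}

\title[Fatigue as a homogenization effect]
{Fatigue as a homogenization effect \\ in the variational theory of brittle fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Francfort--Marigo model of brittle fracture, with no cohesive force and no fatigue variable, predicts subcritical crack growth under cyclic loading in composite materials. For a class of periodic laminates whose homogenized limit never breaks, we derive the law which gives the advance of the crack per cycle. In a range of loads below Griffith's threshold every continuous increasing law, and in particular Paris' law with any exponent, is approximated by the law of such a laminate. We also give a criterion, valid in every dimension, which excludes fatigue.
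\end{abstract}
\maketitle

\section*{Introduction}

The subject of this paper is the growth of cracks in brittle composites under a large number of loading cycles. We show that fatigue, which is usually built into a model, can arise from Griffith's energy and a microstructure alone.

In the theory of Francfort and Marigo \cite{FM}, a body $\Om\subseteq\R^N$ with displacement $u$ and crack $K$ has the energy
\begin{equation}\label{energy}
\Es(u,K):=\int_\Om f(x,\nabla u)\,dx+\int_K g(x,\nu)\,d\hs^{N-1}.
\end{equation}
In a quasistatic evolution the crack increases in time, each configuration minimizes \eqref{energy} among those with a larger crack, and the energy varies according to the power of the loads. Existence was proved in \cite{DMT,FL,DMFT}.

Real cracks also grow under loads which stay below Griffith's threshold, if these are repeated often enough. The advance per cycle is then found to be a function of the amplitude of the stress intensity factor, and Paris' law \cite{PE} takes this function to be a power. It is generally accepted that \eqref{energy} cannot describe this phenomenon: a crack which is stable at the peak of one cycle is still stable at the peak of the next one (see the discussion in \cite{BFM}). Variational theories of fatigue therefore add a mechanism through which each cycle leaves a trace in the material. Jaubert and Marigo \cite{JM} and Abdelmoula, Marigo and Weller \cite{AMW} obtain laws of Paris type, along a prescribed path, from cohesive energies which depend on the cumulated opening of the crack. These are the results closest to ours. Existence theorems for cohesive and damage models with a cumulated variable are given in \cite{CLO,ACO}, and for a cohesive model with free crack path in \cite{CF}.

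Heterogeneity does not seem to help. Giacomini and Ponsiglione \cite{GP} proved that quasistatic evolutions in a fine composite converge to an evolution for the effective energies given by $\Gamma$-convergence (for the static theory in the vectorial case see \cite{CDSZ,FPS}). In particular, a load which does not break the homogenized body does not break the composite either, in the limit. Their theorem, however, assumes that the loading histories converge in $W^{1,1}$, so that the number of cycles stays bounded as the size $\eps$ of the microstructure tends to zero. Fatigue belongs to the opposite regime.

We study that regime, within the class of energies of \cite{GP}. We consider planar laminates of period $\eps$ whose layers respond slightly differently to a shear and to the opposite shear. All of them have the same effective bulk energy $|\xi|^2$. The specimen is glued to a support along a weak segment, the competing cracks are arbitrary rectifiable sets, and a fully reversed load is applied $1/\eps$ times per unit of time. Let $q$ be the ratio between the peak energy release rate of the homogenized specimen and the toughness. We take $q<1$, so that the homogenized specimen never breaks. Our main result (Theorem \ref{main}) is that the length $\ell$ of the crack in the composite obeys, as $\eps\to0$, the law
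\begin{equation}\label{law}
\text{advance per cycle}=\eps\,\rho(q).
\end{equation}
The nondecreasing function $\rho$ is determined by a problem on the unit cell. It is positive for $q$ close to $1$ exactly when the two signs of the load do not share a best arrest point in the cell (Proposition \ref{criterion}). Thus the homogenization theorem of \cite{GP} is not uniform in the number of cycles, and what it misses is a fatigue law. Moreover, in a fixed range $q_*<q<1$, every continuous increasing law is, up to a constant factor and an arbitrarily small error, the law of some laminate (Theorem \ref{universal}).

The mechanism is a ratchet. The energy release rate oscillates as the tip crosses the layers, and the oscillations for the two signs of the load are out of phase. Each half cycle moves the tip to a position which is stable for its own sign and unstable for the other one. Every such step satisfies global minimality and the energy balance.

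The difficulty is that $\Gamma$-convergence gives no information on steps of size $\eps$. We need the exact minimizers at each of the $1/\eps$ cycles, and we must exclude that the crack leaves the weak segment or jumps over a tough layer. This is done by a quantitative minimality property of straight cracks (Proposition \ref{rigid}), whose constants do not depend on $\eps$. The removal of small cracks by a covering with discs is in the spirit of \cite{CGP}, and uses the ball construction of Jerrard and Sandier (see \cite{SS}). Effective velocities defined by averaging a monotone iteration are familiar from minimizing movements of oscillating energies \cite{ABZ}.

In the opposite direction, Theorem \ref{nofatigue} shows in every dimension that for positively homogeneous bulk energies there is no fatigue when the energies released under the two signs of the load have a subcritical sum. It also shows that under proportional loading there is no fatigue at all below Griffith's threshold if the bulk energy is even. So an asymmetry of the material, or a loading which is not proportional (Remark \ref{linear}), is necessary.

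We point out the limits of the result. The contrast of the laminates must be small, so the range $q_*<q<1$ is narrow. The law \eqref{law} is proved for an explicit quasistatic evolution and for all the evolutions produced by incremental minimization; we do not prove that there are no other quasistatic evolutions. We do not treat symmetrized gradients.

The plan of the paper is the following. Section \ref{setting} describes the model. Section \ref{straight} proves the minimality property of straight cracks, which is used in Section \ref{laminate} to determine the evolution in the laminate. The fatigue law is derived in Section \ref{fatigue}, and the laws which can occur are studied in Section \ref{laws}. Section \ref{absence} contains the criterion for the absence of fatigue.

\section{The functional setting}\label{setting}

Let $\Om\subseteq\R^N$ be a bounded Lipschitz open set, let $\partial_D\Om\subseteq\partial\Om$, and let $1<p<+\infty$. We denote by $SBV^p(\Om)$ the space of the functions $u\in SBV(\Om)$ with $\nabla u\in L^p$ whose jump set $S(u)$ has finite $\hs^{N-1}$-measure (see \cite{AFP}). A {\it crack} is a rectifiable subset of $\overline\Om$ of finite $\hs^{N-1}$-measure. Inclusions between cracks are understood up to null sets. For $\psi\in W^{1,p}(\Om)\cap L^\infty(\Om)$ we write $u\in AD(\psi,K)$ if $u\in SBV^p(\Om)$, $S(u)\subseteq K$, and $u=\psi$ on $\partial_D\Om\setminus K$ in the sense of traces. The two terms of \eqref{energy} are denoted by $\Es^b(u)$ and $\Es^s(K)$.

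As in \cite{DMFT,GP}, a {\it quasistatic evolution} with boundary datum $\psi(t)$ is a map $t\mapsto(u(t),K(t))$, with $u(t)\in AD(\psi(t),K(t))$, such that:
\begin{itemize}
\item[(1)] $K(t)$ increases with $t$;
\item[(2)] $\Es(u(t),K(t))\le\Es(v,K)$ whenever $K(t)\subseteq K$ and $v\in AD(\psi(t),K)$, and for $t=0$ the same holds with no restriction on $K$;
\item[(3)] $t\mapsto\Es(u(t),K(t))$ is absolutely continuous, with derivative $\int_\Om\nabla_\xi f(x,\nabla u(t))\cdot\nabla\dot\psi(t)\,dx$.
\end{itemize}
A {\it discrete evolution} on a subdivision $0=t_0<t_1<\dots$ is obtained by choosing $(u_i,K_i)$ as a minimizer of $\Es$ under the constraints $K_i\supseteq K_{i-1}$ and $u_i\in AD(\psi(t_i),K_i)$, with $K_{-1}=\emptyset$. It is extended as a constant on each $[t_i,t_{i+1})$.

In Sections \ref{straight}--\ref{laws} we take $N=p=2$ and
$$
\Om:=(-1,1)\times(0,1),\qquad \psi(t,x):=\lambda(t)\,x_2 .
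$$
The set $\partial_D\Om$ consists of the top side, the right side and the segment $(0,1)\times\{0\}$. We identify subsets of $(-1,1)$ with subsets of the bottom side, and denote their length by $|\cdot|$. The free part $(-1,0)$ of the bottom acts as a notch. The toughness is
$$
g=1\ \text{ on the weak segment }(0,\ell_*),\qquad g=\beta\ \text{ elsewhere in }\overline\Om .
$$

Let $a_+,a_-$ be measurable $1$-periodic functions such that
\begin{equation}\label{apm}
\int_0^1a_\pm\,dy=1,\qquad |a_\pm-1|\le c_0 .
\end{equation}
The constants $c_0$, $\beta$ and $\ell_*$ are absolute and will be fixed in Section \ref{laminate}. The bulk energy density of the laminate is $f(x_1/\eps,\xi)$, where
\begin{equation}\label{f}
f(y,\xi):=\frac{(\xi_1^-)^2}{a_+(y)}+a_+(y)(\xi_2^+)^2+\frac{(\xi_1^+)^2}{a_-(y)}+a_-(y)(\xi_2^-)^2 ,
\end{equation}
and $t^\pm:=\max\{\pm t,0\}$. We always assume that $1/\ell_*$ and $\ell_*/\eps$ are integers.

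The function $f$ is convex in $\xi$, with quadratic growth and uniformly Lipschitz gradient. Hence it satisfies the assumptions of \cite[Section 8]{GP}. By Jensen's inequality the corrector in the cell formula depends only on $y$. The optimal choice replaces $\xi_1$ by $a_+\xi_1$ if $\xi_1<0$, and by $a_-\xi_1$ if $\xi_1>0$, and this gives $f_{\rm hom}(\xi)=|\xi|^2$. The toughness does not depend on $\eps$. So the homogenized specimen is the particular case $a_\pm\equiv1$.

\section{A quantitative minimality property of straight cracks}\label{straight}

In this section the bulk energy is $\int_\Om|\nabla v|^2\,dx$ and the boundary datum is $x_2$. The letters $c,C$ denote positive absolute constants, which in particular do not depend on $\ell_*$, and $\|\cdot\|$ is the norm of $L^2(\Om)$.

For a measurable set $S\subseteq(0,1)$ let $H(S)$ be the set of the $v\in H^1(\Om)$ with $v=x_2$ on $\partial_D\Om\setminus S$. Let $u_S$ be the minimizer of $\|\nabla v\|^2$ in $H(S)$, and let $e(S)$ be the minimum value. For $S=(0,s)$ we write $u_s$ and $e(s)$.

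We use the following classical facts (see \cite{Gr}). Let $S$ be a finite union of intervals whose last endpoint is $t<1$, or let $S=\emptyset$ and $t=0$. In polar coordinates centered at $(t,0)$ we have
$$
u_S=\kappa_S\sqrt r\,\sin(\theta/2)+O(r^{3/2}),
$$
and the remainder has bounded gradient near $(t,0)$. The coefficient $\kappa_S$ depends continuously on $t$, and the derivative of $e(S)$ with respect to $t$ is $-\frac\pi4\kappa_S^2$. The {\it energy release rate} of the specimen is the continuous function
$$
G(s):=-e'(s)=\tfrac\pi4\,\kappa_{(0,s)}^2 .
$$

\begin{lemma}\label{basic}
The following hold:
\begin{itemize}
\item[(1)] $x_2\le u_S\le u_{S'}\le1$ if $S\subseteq S'$;
\item[(2)] $\partial_1u_s\le0\le\partial_2u_s$ for every $s\in[0,1)$;
\item[(3)] $G$ is positive and bounded on $[0,1)$;
\item[(4)] if $s\le1/8$, then $|\nabla u_s(x)|\le C|x-(s,0)|^{-1/2}$ in $\Om$, and $u_s(t,0)\ge c\sqrt{s-t}$ for $t\in[0,s]$.
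\end{itemize}
\end{lemma}

\begin{proof}
The function $u_S-x_2$ minimizes $\|\nabla w\|^2-2\int_{-1}^1w(t,0)\,dt$ among the functions vanishing on $\partial_D\Om\setminus S$. Point (1) follows by the usual comparison with maxima and minima, and by truncation at the level $1$.

By reflection, $u_s$ is smooth up to the boundary except at the tip $(s,0)$. The harmonic function $\partial_1u_s$ vanishes on the top, on the left side and on $(s,1)$. It is nonpositive on the right side by (1), and it has zero normal derivative on $(-1,s)$. Its singular part at the tip is $-\kappa\sin(\theta/2)/(2\sqrt r)\le0$, so it is bounded from above. The maximum principle gives $\partial_1u_s\le0$. Similarly, $\partial_2u_s$ is nonnegative on the top, the bottom and the right side, it has zero normal derivative on the left side, and its singular part is $\kappa\cos(\theta/2)/(2\sqrt r)\ge0$. This proves (2).

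Reflect $u_s$ evenly across $(-1,s)$, and pass to the variable $\zeta=\sqrt{s-z}$, where $z=x_1+ix_2$, so that ${\rm Re}\,\zeta=\sqrt r\sin(\theta/2)$. We obtain a harmonic function on a half disc, with values in $[0,1]$, which vanishes on the diameter. Hopf's lemma gives $G>0$. For $s\le1/8$ the half disc can be taken of radius $1/\sqrt2$, and (4) follows from Schwarz reflection, Hopf's lemma and $u_s\ge x_2$. Finally, $u_s$ is not larger than the solution of the same problem in $(-1,2)\times(0,1)$, whose tip stays away from the lateral sides. Hence $G$ is bounded.
\end{proof}

The next lemma says that unbroken ligaments behind a tip shield it.

\begin{lemma}\label{shield}
There exists $c_1>0$ with the following property. Let $S$ be a finite union of intervals whose last endpoint is $t\le1/8$, and assume that
\begin{equation}\label{gap}
|(t-r,t)\setminus S|\ge r/2\qquad\text{for some }r\in(0,t].
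\end{equation}
Then $\frac\pi4\kappa_S^2\le G(t)-c_1$.
\end{lemma}

\begin{proof}
Let $h:=u_t-u_S\ge0$, reflected evenly across $(-1,t)$. The reflection of $u_S$ is subharmonic across $(0,t)\setminus S$, where it attains its minimum value $0$. So, in the variable $\zeta=\sqrt{t-z}$, the function $h$ is superharmonic in the half disc $D:=\{{\rm Re}\,\zeta>0,\ |\zeta|<2\sqrt r\}$.

The image $F$ of $(t-r,t-r/4)\setminus S$ is contained in $[\sqrt r/2,\sqrt r]$ and has length at least $\sqrt r/8$. On $F$ we have $h=u_t\ge c\sqrt r$ by Lemma \ref{basic}. Let $\varphi$ be the Green potential in $D$ of the length measure on $F$. Then $\varphi\le C\sqrt r$ in $D$, and $\varphi\ge c\,{\rm Re}\,\zeta$ near $0$. The maximum principle in $D\setminus\overline F$ gives $h\ge c\varphi$. Therefore $\kappa_{(0,t)}-\kappa_S\ge c$, and we conclude since $\kappa_S\ge0$.
\end{proof}

From now on we assume that
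\begin{equation}\label{lstar}
\ell_*\le\tfrac18,\qquad \mathop{\rm osc}_{[0,\ell_*]}G\le\tfrac{c_1}2 .
\end{equation}

\begin{lemma}\label{rearr}
Let $S\subseteq(0,1)$ be measurable, and let $s:=|S\cap(0,\ell_*)|$ and $d:=|S\cap(s,\ell_*)|$. Then
\begin{equation}\label{rearr1}
e(S)\ge e(s)+\tfrac{c_1}{2}\,d-C\,|S\setminus(0,\ell_*)| .
\end{equation}
Moreover, if $(0,t)\subseteq S$ for some $t<1$, then
\begin{equation}\label{rearr2}
e(S)\ge e(t)-C\,|S\setminus(0,t)| .
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $S$ is a finite union of intervals, at positive distance from $1$. Opening $S$ from left to right we get
$$
e(0)-e(S)=\int_S\tfrac\pi4\,\kappa^2_{S\cap(0,t)}\,dt .
$$
By Lemma \ref{basic} the integrand is at most $G(t)\le C$. This proves \eqref{rearr2}, and reduces \eqref{rearr1} to the case $S\subseteq(0,\ell_*)$.

In this case let $S'$ be the set of the $t\in S$ which satisfy \eqref{gap}, and set
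$$
\phi(t):=|S\cap(0,t)|-|(0,t)\setminus S| .
$$
If $t\in S\setminus S'$, then $\phi(t)>\phi(t')$ for every $t'\in[0,t)$. As $\phi'=1$ a.e. on $S$, we deduce that $|S\setminus S'|\le\max\phi$. For $t\le s$ we have $|S\cap(0,t)|\le s-d$, while for $t\ge s$ we have $|(0,t)\setminus S|\ge d$. Hence $\max\phi\le s-d$, that is $|S'|\ge d$. By Lemma \ref{shield} and \eqref{lstar},
$$
e(0)-e(S)\le\int_SG\,dt-c_1d\le\int_0^sG\,dt-\tfrac{c_1}2d=e(0)-e(s)-\tfrac{c_1}2d .
$$

Let now $S$ be measurable. Approximate $w:=u_S-x_2\ge0$ in $H^1(\Om)$ by smooth functions $w_j$ vanishing on the top and on the right side. For $\eta>0$, the trace of $(w_j-\eta)^+$ on $(0,1)$ vanishes outside finitely many intervals contained in $\{w_j>\eta/2\}$. The part of these intervals outside $S$ has length tending to $0$ as $j\to+\infty$. Letting then $\eta\to0$, and enlarging the sets, we find finite unions of intervals $S_j$ with $|S_j\triangle S|\to0$ and $\limsup_je(S_j)\le e(S)$. We can keep $(0,t)\subseteq S_j$. Both inequalities pass to the limit.
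\end{proof}

To deal with cracks outside the bottom side we need to remove a small jump set at a cost which is a {\it small} fraction of the bulk energy. Let $\To:=\R^2/(8\Z\times4\Z)$.

\begin{lemma}\label{fill}
For every $\vartheta\in(0,1)$ there exists $C_\vartheta$ with the following property. Let $z\in SBV^2(\To)\cap L^\infty(\To)$ and $0<m\le1/C_\vartheta$ be such that $\hs^1(S(z))\le m$. For every $\eta>0$ there exist a finite union $U$ of closed discs, whose radii have sum at most $C_\vartheta m$, and $z'\in SBV^2(\To)$ with $z'=z$ outside $U$, such that
$$
\|z'\|_\infty\le\|z\|_\infty,\qquad\hs^1(S(z'))\le\eta,\qquad\int_U|\nabla z'|^2\,dx\le\vartheta\int_\To|\nabla z|^2\,dx .
$$
\end{lemma}

\begin{proof}
Cover $S(z)$ by countably many discs whose radii have sum at most $2m$. Select finitely many of them, so that the uncovered part $R$ of $S(z)$ satisfies $\hs^1(R)\le\eta/8$.

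We apply to the selected discs the ball construction \cite[Theorem 4.2]{SS}. It gives finite families $\mathcal B(t)$, $t\ge0$, of disjoint closed discs, with total radius at most $2e^tm$. Their unions increase with $t$ and contain the selected discs. Apart from finitely many merging times, each disc $B$ keeps its center and its radius satisfies $\dot r_B=r_B$. We stop at $t_0:=3/\vartheta$; for $C_\vartheta$ large all the radii are less than $1$. The annuli swept by the circles are disjoint, so the coarea formula gives
$$
\int_0^{t_0}\sum_{B\in\mathcal B(t)}r_B\int_{\partial B}|\nabla z|^2\,d\hs^1\,dt\le\int_\To|\nabla z|^2\,dx,\qquad
\int_0^{t_0}\sum_{B\in\mathcal B(t)}r_B\,\#(\partial B\cap R)\,dt\le\hs^1(R).
$$
Hence, for a set of times $t$ of positive measure, both sums are at most $\vartheta$ times the corresponding right hand side. By slicing we can choose such a $t$ so that, on each circle $\partial B$ which does not meet $R$, the two traces of $z$ coincide and belong to $H^1(\partial B)$.

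In these discs we let $z'$ be the harmonic extension of the trace, whose energy is at most $r_B\int_{\partial B}|\nabla z|^2\,d\hs^1$. In the other discs of $\mathcal B(t)$ we set $z'=0$. Then $\hs^1(S(z'))\le(1+2\pi\vartheta)\hs^1(R)\le\eta$.
\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{rigid}
There exist $c_2,C_2>0$, independent of $\ell_*$, with the following property. Let $K$ be a crack and let $v\in AD(x_2,K)$. Set
$$
S:=K\cap(0,\ell_*),\qquad s:=|S|,\qquad d:=|S\setminus(0,s)|,\qquad m:=\hs^1(K\setminus S).
$$
Then
\begin{equation}\label{rigidineq}
\|\nabla v\|^2\ge e(s)+c_2\big(\|\nabla v-\nabla u_s\|^2+d\big)-C_2\,m .
\end{equation}
\end{proposition}

\begin{proof}
The proof is divided into two steps.

\step{Step 1: Cracks contained in the bottom side.}
Let $S\subseteq S'\subseteq(0,1)$, let $m':=|S'\setminus S|$, and let $v'\in H(S')$. Set $D:=\|\nabla v'\|^2-e(s)$. The quantities $s$ and $d$ associated with $S'$ in Lemma \ref{rearr} differ from those of $S$ by at most $m'$. Hence \eqref{rearr1} gives $D\ge\frac{c_1}2d-Cm'$.

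Let $S'':=S'\cup(0,s)$. Both $v'$ and $u_s$ belong to $H(S'')$. By the minimality of $u_{S''}$ and by \eqref{rearr2},
$$
\|\nabla v'-\nabla u_s\|^2\le2\big(\|\nabla v'\|^2-e(S'')\big)+2\big(e(s)-e(S'')\big)\le2D+C(d+m').
$$
Combining the two estimates, we find an absolute constant $c_3\in(0,1/2]$ such that
\begin{equation}\label{stepone}
J(v'):=\|\nabla v'\|^2-c_3\|\nabla v'-\nabla u_s\|^2\ge e(s)+c_3d-Cm' .
\end{equation}

\step{Step 2: General cracks.}
We take $c_2:=c_3/2$ and $\vartheta:=c_3/64$. By truncation we may assume that $v$ is bounded. If $m=0$ we use Step 1. If $16m>1/C_\vartheta$, then \eqref{rigidineq} holds for $C_2$ large, since $\|\nabla u_s\|\le C$. So let $0<16m\le1/C_\vartheta$.

Extend $z:=v-u_s$ to $\To$, by even reflections across the left side and the bottom and odd reflections across the right side and the top. The torus contains $16$ copies of $\Om$, and the jump set of the extension has length at most $16m$. Let $U$ and $z'$ be given by Lemma \ref{fill}. Applying to $z'$ the $16$ symmetries of the extension, with their signs, and restricting to $\Om$, we get functions $z_1,\dots,z_{16}$. Each $z_j$ coincides with $z$ outside a congruent copy $U_j$ of $U$.

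The integrand of $J$ is convex in $\nabla v'$. It lies between $-|\nabla u_s|^2$ and $2|\nabla u_s|^2+2|\nabla v'-\nabla u_s|^2$. By Lemma \ref{basic}, the integral of $|\nabla u_s|^2$ on a disc of radius $r$ is at most $Cr$. Therefore
$$
J(u_s+z_j)\le J(v)+\int_{U_j\cap\Om}\big(3|\nabla u_s|^2+2|\nabla z_j|^2\big)\,dx\le J(v)+Cm+\tfrac{c_3}2\|\nabla z\|^2 .
$$
By convexity the same bound holds for $v_\eta:=u_s+\frac1{16}\sum_jz_j$.

The average of the $z_j$ has the same symmetries as $z$. So the jump set of $v_\eta$, together with the part of the top and of the right side where $v_\eta\ne x_2$, has length at most $C\eta$. On $(0,1)\setminus S$ we have $v_\eta=0$ outside a set of length at most $Cm$, which is contained in $K\cup\bigcup_jU_j$.

Let $\eta\to0$. By Ambrosio's compactness theorem \cite[Theorem 4.8]{AFP}, a subsequence of $v_\eta$ converges in $L^1$ to some $v'\in H^1(\Om)$, and the gradients converge weakly in $L^2$. The jump parts of the derivatives tend to zero in total variation and the gradients are equiintegrable, so the traces converge in $L^1(\partial\Om)$. Hence $v'\in H(S')$ for some $S'\supseteq S$ with $|S'\setminus S|\le Cm$. By \eqref{stepone} and the lower semicontinuity of $J$,
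$$
e(s)+c_3d-Cm\le J(v')\le J(v)+Cm+\tfrac{c_3}2\|\nabla z\|^2 ,
$$
which gives \eqref{rigidineq}.
\end{proof}

\section{Quasistatic evolution of the crack in the laminate}\label{laminate}

We now fix the constants. We take
$$
c_0:=\min\Big\{\frac12,\ \frac{c_2}2,\ \frac{c_2}{12\sup G}\Big\},\qquad\beta:=1+\frac{2C_2}{G(0)},\qquad q_*:=\frac1{1+c_0/5}.
$$
Then we choose $\ell_*$, with $1/\ell_*$ an integer, so small that \eqref{lstar} holds and
\begin{equation}\label{window}
\min_{[0,\ell_*]}G>q_*G^*,\qquad\text{where }G^*:=\max_{[0,\ell_*]}G .
\end{equation}
We set
$$
X_\pm(x_1):=\int_0^{x_1}a_\pm(t/\eps)\,dt,\qquad P_\pm(\mu,\ell):=\ell+\mu\,e(X_\pm(\ell))\quad\text{for }\mu\ge0,\ \ell\in[0,\ell_*].
$$
The maps $X_\pm$ are increasing and bi-Lipschitz, and they fix the points $-1$, $0$, $\ell_*$ and $1$.

\begin{proposition}\label{minimizers}
Let $\lambda^2G^*\le1$, let $\pm$ be the sign of $\lambda$, and let $\ell\in[0,\ell_*]$. The minimum of the energy $\Es(u,K)$ of the laminate, under the constraints $K\supseteq(0,\ell)$ and $u\in AD(\lambda x_2,K)$, is equal to the minimum of $P_\pm(\lambda^2,\cdot)$ on $[\ell,\ell_*]$. The minimizing cracks are exactly the intervals $(0,\ell')$, where $\ell'$ minimizes $P_\pm(\lambda^2,\cdot)$ on $[\ell,\ell_*]$.
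\end{proposition}

\begin{proof}
The case $\lambda=0$ is trivial. Changing the sign of $\xi$ in \eqref{f} exchanges $a_+$ and $a_-$, so we may assume $\lambda>0$. Let $\Psi(x):=(X_+(x_1),x_2)$. This map is bi-Lipschitz from $\overline\Om$ onto itself, and it preserves $\partial_D\Om$, the weak segment and the function $x_2$. If we write $u=\lambda\,v\circ\Psi$, then $v\in AD(x_2,\Psi(K))$ and
$$
\Es^b(u)=\lambda^2\int_\Om\tilde f(x,\nabla v)\,dx,\qquad
\tilde f(x,\xi)=(\xi_1^-)^2+(\xi_2^+)^2+\frac{a_+}{a_-}(\xi_1^+)^2+\frac{a_-}{a_+}(\xi_2^-)^2 ,
$$
where $a_\pm$ are evaluated at $X_+^{-1}(x_1)/\eps$. Both ratios are at least $1-2c_0$. By point (2) of Lemma \ref{basic} we have, for every $s$,
\begin{equation}\label{sector}
\tilde f(x,\nabla u_s)=|\nabla u_s|^2,\qquad\tilde f(x,\xi)\ge|\xi|^2-2c_0|\xi-\nabla u_s(x)|^2 .
\end{equation}
By the first relation, the crack $(0,\ell')$ with the displacement $\lambda\,u_{X_+(\ell')}\circ\Psi$ has energy $P_+(\lambda^2,\ell')$.

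Let now $(u,K)$ be any competitor. Set $S:=K\cap(0,\ell_*)$ and $m:=\hs^1(K\setminus S)$. Let $s$ and $d$ be associated with $\Psi(K)$ as in Proposition \ref{rigid}, and let $\ell':=X_+^{-1}(s)\in[\ell,\ell_*]$. The map $\Psi$ multiplies lengths by at most $2$. By \eqref{sector}, \eqref{rigidineq} and the choice of $c_0$ and $\beta$,
\begin{equation}\label{lower}
\Es(u,K)\ge\lambda^2\big(e(s)+c_2d-2C_2m\big)+|S|+\beta m\ge\lambda^2e(s)+\lambda^2c_2d+|S|+m .
\end{equation}

Suppose that $\lambda^2G^*\ge1/2$. The sets $X_+(S)\setminus(0,s)$ and $(0,s)\setminus X_+(S)$ both have length $d$, so
$$
|S|-\ell'\ge\frac d{1+c_0}-\frac d{1-c_0}\ge-3c_0d .
$$
As $\lambda^2c_2\ge6c_0$, we get $\Es(u,K)\ge P_+(\lambda^2,\ell')+3c_0d+m$. This proves the claim in this case.

Suppose that $\lambda^2G^*<1/2$. Since $s-X_+(\ell)\le\frac32(|S|-\ell)$, we get from \eqref{lower}
$$
\Es(u,K)\ge P_+(\lambda^2,\ell)+\tfrac14(|S|-\ell)+m .
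$$
So $(0,\ell)$ is the only minimizing crack, and $\ell$ is the only minimizer of $P_+(\lambda^2,\cdot)$ on $[\ell,\ell_*]$.
\end{proof}

We consider the cyclic load
\begin{equation}\label{load}
\lambda(t):=\Lambda_j\sin(2\pi t/\eps)\qquad\text{for }t\in[j\eps,(j+1)\eps],\quad j=0,1,\dots,
\end{equation}
where $\Lambda_j>0$ and $\Lambda_j^2G^*\le1$. We say that a nondecreasing function $\ell(t)$, with $\ell(0)=0$, is a {\it tip motion} if its values $\ell^i:=\ell(i\eps/2)$ at the ends of the half cycles satisfy
\begin{equation}\label{tip}
\ell^{2j+1}\ \text{minimizes }P_+(\Lambda_j^2,\cdot)\text{ on }[\ell^{2j},\ell_*],\qquad
\ell^{2j+2}\ \text{minimizes }P_-(\Lambda_j^2,\cdot)\text{ on }[\ell^{2j+1},\ell_*].
\end{equation}

\begin{proposition}\label{evolutions}
Under the load \eqref{load} the following hold:
\begin{itemize}
\item[(1)] every discrete evolution, on a subdivision which contains the multiples of $\eps/4$, has cracks $(0,\ell(t))$ for some tip motion $\ell$;
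\item[(2)] there exists a quasistatic evolution with cracks $(0,\ell(t))$ for some tip motion $\ell$.
\end{itemize}
\end{proposition}

\begin{proof}
We argue on one half cycle, which starts from the crack $(0,\bar\ell)$, and we drop the sign. For $\mu<\mu'$ the function $P(\mu',\cdot)-P(\mu,\cdot)$ is strictly decreasing. Let $\ell$ minimize $P(\mu,\cdot)$ on $[\bar\ell,\ell_*]$. Then, for $\mu'>\mu$, the minimizers of $P(\mu',\cdot)$ on $[\bar\ell,\ell_*]$ all lie in $[\ell,\ell_*]$. For $\mu'<\mu$, the point $\ell$ is the only minimizer of $P(\mu',\cdot)$ on $[\ell,\ell_*]$.

By Proposition \ref{minimizers} and induction, while $|\lambda|$ increases the tip of a discrete evolution minimizes $P(\lambda^2,\cdot)$ on $[\bar\ell,\ell_*]$, and while $|\lambda|$ decreases it does not move. This proves (1).

For (2), while $|\lambda|$ increases we let $\ell(t)$ be the smallest minimizer of $P(\lambda(t)^2,\cdot)$ on $[\bar\ell,\ell_*]$, and while $|\lambda|$ decreases we keep it constant. We take $u(t):=\lambda(t)\,u_{X(\ell(t))}\circ\Psi$. Irreversibility and minimality follow from the remarks above and Proposition \ref{minimizers}.

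The minimum of $P(\mu,\cdot)$ on $[\bar\ell,\ell_*]$ is a concave Lipschitz function of $\mu$. For a.e. $\mu$ its derivative is the value of $e\circ X$ at the minimizer. So the energy is absolutely continuous in time, with derivative $2\lambda\dot\lambda\,e(X(\ell(t)))$. On the other hand, testing the Euler equation with $u(t)-\psi(t)$ and using the homogeneity of $f$, we get
$$
\int_\Om\nabla_\xi f\cdot\nabla\dot\psi\,dx=\frac{\dot\lambda}\lambda\int_\Om\nabla_\xi f\cdot\nabla u(t)\,dx=\frac{2\dot\lambda}\lambda\,\Es^b(u(t))=2\lambda\dot\lambda\,e(X(\ell(t))).
$$
This is the energy balance.
\end{proof}

\section{The fatigue law}\label{fatigue}

We introduce the cell problem. For $q\in(0,1)$ and $y\in\R$, let $\Ts^q_\pm(y)$ be the smallest minimizer on $[y,+\infty)$ of
$$
p^q_\pm(z):=z-q\int_0^za_\pm(\zeta)\,d\zeta .
$$
Since $p^q_\pm(z+1)=p^q_\pm(z)+1-q$, it exists and belongs to $[y,y+1)$. Moreover $\Ts^q_\pm(y+1)=\Ts^q_\pm(y)+1$.

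\begin{lemma}\label{comparison}
Let $q(\cdot)$ be a measurable function with values in $(0,1)$, and let $z$ be a minimizer on $[y,Y]$ of
$$
p(z):=z-\int_0^zq(\zeta)\,a_\pm(\zeta)\,d\zeta .
$$
Then $z<y+1$. If in addition $Y\ge y+1$, $0<q_1\le q(\cdot)<q_2<1$ on $[y,y+1]$, and $y_1\le y\le y_2$, then
$$
\Ts^{q_1}_\pm(y_1)\le z\le\Ts^{q_2}_\pm(y_2).
$$
\end{lemma}

\begin{proof}
The first claim follows from $p(z)>p(z-1)$. Let $z_i:=\Ts_\pm^{q_i}(y_i)$. If $z<z_1$, then both points belong to $[y,y+1]$, and
$$
p(z_1)-p(z)\le p^{q_1}_\pm(z_1)-p^{q_1}_\pm(z)<0,
$$
because $z_1$ is the smallest minimizer. If $z>z_2$, then again both points belong to $[y,y+1]$, and
$$
p(z)-p(z_2)>p^{q_2}_\pm(z)-p^{q_2}_\pm(z_2)\ge0 .
$$
In both cases the minimality of $z$ is contradicted.
\end{proof}

Taking $q(\cdot)$ constant, we see that $\Ts^q_\pm(y)$ is nondecreasing in $q$ and in $y$. Thus $\Ts^q:=\Ts^q_-\circ\Ts^q_+$ is a nondecreasing map which commutes with integer translations. Such a map has a rotation number (see \cite{RT}), that is, the limit
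\begin{equation}\label{rho}
\rho(q):=\lim_{j\to+\infty}\frac{(\Ts^q)^j(y)-y}j
\end{equation}
exists, uniformly in $y$, and does not depend on $y$. The function $\rho$ is nondecreasing and depends only on $a_+$ and $a_-$. We denote its one sided limits by $\rho(q-)$ and $\rho(q+)$.

The main result of the paper is the following.

\begin{theorem}[\bf fatigue law]\label{main}
Let $a_\pm$ satisfy \eqref{apm}, and let $\Lambda:[0,T]\to(0,+\infty)$ be continuous, with $\Lambda^2G^*<1$. Consider the load \eqref{load} with $\Lambda_j:=\Lambda(j\eps)$.
\begin{itemize}
\item[(1)] For every $\eps$, every quasistatic evolution of the homogenized specimen under this load has $K(t)=\emptyset$ for all $t$.
\item[(2)] Let $(0,\ell_\eps(t))$ be the crack of the laminate in any of the evolutions of Proposition \ref{evolutions}. Up to a subsequence, $\ell_\eps$ converges uniformly on $[0,T]$ as $\eps\to0$ to a Lipschitz function $\ell$ with $\ell(0)=0$. For a.e. $t$ such that $\ell(t)<\ell_*$ we have
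\begin{equation}\label{ode}
\rho(q(t)-)\le\dot\ell(t)\le\rho(q(t)+),\qquad q(t):=\Lambda(t)^2G(\ell(t)).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
If $a_\pm\equiv1$, then $P_\pm(\max\Lambda^2,\cdot)$ is strictly increasing. By Proposition \ref{minimizers}, at the largest amplitude every crack of positive length releases strictly less energy than it costs. Point (1) then follows from the even case of estimate \eqref{apriori} below.

Let us prove (2). The function $z\mapsto\eps^{-1}P_\pm(\Lambda_j^2,\eps z)$ is, up to a constant, the function $p$ of Lemma \ref{comparison} with
\begin{equation}\label{qlocal}
q(\zeta)=\Lambda_j^2\,G(X_\pm(\eps\zeta))<1 .
\end{equation}
By \eqref{tip} and that lemma, the tip advances by less than $\eps$ in each half cycle. Hence a subsequence of $\ell_\eps$ converges uniformly to a function $\ell$ with Lipschitz constant at most $2$.

Let $t<T$ be a point of differentiability of $\ell$ with $\ell(t)<\ell_*$, and let $0<q_1<q(t)<q_2<1$. We have $|X_\pm(x_1)-x_1|\le\eps$, and $\Lambda$ and $G$ are continuous. So, if $\tau>0$ and then $\eps$ are small, the following holds for every half cycle contained in $[t,t+\tau]$. If $\eps y$ is the position of the tip at its beginning, then $\eps(y+1)\le\ell_*$, and the function \eqref{qlocal} takes values in $(q_1,q_2)$ on $[y,y+1]$.

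Let $\eps y_0$ be the position at the beginning of the first complete cycle in $[t,t+\tau]$, and let $\eps y_j$ be the position $j$ cycles later. By Lemma \ref{comparison} and induction,
$$
(\Ts^{q_1})^j(y_0)\le y_j\le(\Ts^{q_2})^j(y_0).
$$
The number of complete cycles in $[t,t+\tau]$ is $\tau/\eps+O(1)$. Letting $\eps\to0$ and using \eqref{rho}, we get
$$
\rho(q_1)\,\tau\le\ell(t+\tau)-\ell(t)\le\rho(q_2)\,\tau .
$$
We conclude by letting $\tau\to0$ and then $q_1,q_2\to q(t)$.
\end{proof}

It remains to decide when $\rho$ is positive. Consider the periodic functions
$$
W_\pm(z):=\int_0^z(a_\pm(\zeta)-1)\,d\zeta,\qquad\text{and set}\qquad\delta:=\frac{1-q}q .
$$
Since $p^q_\pm(z)=q\,(\delta z-W_\pm(z))$, the point $\Ts^q_\pm(y)$ is the smallest maximizer of $W_\pm(z)-\delta z$ on $[y,+\infty)$.

\begin{proposition}\label{criterion}
If $W_+$ and $W_-$ have a common point of global maximum, then $\rho(q)=0$ for every $q<1$. Otherwise $\rho(q)>0$ for every $q<1$ sufficiently close to $1$.
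\end{proposition}

\begin{proof}
A common maximum point is fixed by $\Ts^q$, so in this case $\rho(q)=0$.

Let $z:=\Ts^q_\pm(y)$. Comparing $z$ with a maximum point of $W_\pm$ in $[z,z+1)$, we see that $z$ belongs to $M_\pm:=\{W_\pm\ge\max W_\pm-\delta\}$. If there is no common maximum point, the closed periodic sets $M_+$ and $M_-$ are at a positive distance $d_0$ for $\delta$ small. Then each half cycle after the first one advances the tip by at least $d_0$, and $\rho(q)\ge2d_0$.
\end{proof}

\begin{remark}[\bf a two phase laminate]\label{twophase}
Let $a_\pm=1\pm c_0$ on $(0,1/2)$ and $a_\pm=1\mp c_0$ on $(1/2,1)$. If $q\le1/(1+c_0)$, the functions $p^q_\pm$ are nondecreasing and $\rho(q)=0$. If $q>1/(1+c_0)$, then $\Ts^q_+(0)=1/2$ and $\Ts^q_-(1/2)=1$, so that $\rho(q)=1$. By \eqref{window}, for a constant amplitude with $\Lambda^2G^*$ slightly below $1$, the crack crosses the whole weak segment in $(1+o(1))\,\ell_*/\eps$ cycles. The homogenized specimen sustains the same load forever.
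\end{remark}

\begin{remark}[\bf linear materials]\label{linear}
The asymmetry of $f$ can be replaced by a loading which is not proportional. Consider displacements $u=(u^1,u^2)$ with the quadratic bulk energy density
$$
\frac{(\partial_1u^1)^2}{a_+}+a_+(\partial_2u^1)^2+\frac{(\partial_1u^2)^2}{a_-}+a_-(\partial_2u^2)^2
$$
and the boundary datum $(\lambda^+x_2,\lambda^-x_2)$. At each time one component is unloaded and can be taken equal to zero. For the other one, the proof of Proposition \ref{minimizers} applies with $\tilde f=|\xi|^2$. Hence Proposition \ref{evolutions} and point (2) of Theorem \ref{main} hold for this linear material, with the same function $\rho$.
\end{remark}

\section{Realization of prescribed fatigue laws}\label{laws}

In this section we show that, in the range $q_*<q<1$, monotonicity is the only restriction on the shape of the fatigue law.

\begin{theorem}\label{universal}
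Let $[q_0,q_1]\subseteq(q_*,1)$, let $\Phi:[q_0,q_1]\to(0,+\infty)$ be continuous and nondecreasing, and let $\eta>0$. There exist $a_\pm$ satisfying \eqref{apm} and $\gamma>0$ such that
$$
|\rho(q)-\gamma\,\Phi(q)|\le\gamma\,\eta\qquad\text{for every }q\in[q_0,q_1].
$$
\end{theorem}

\begin{proof}
Let $A:=c_0/5$. As $q$ ranges in $[q_0,q_1]$, the parameter $\delta=(1-q)/q$ ranges in an interval $[\delta_1,\delta_0]\subseteq(0,A)$. The function $F(\delta):=1/\Phi(q)$ is positive, continuous and nondecreasing. We shall arrange that the number of cycles needed to cross one period is almost proportional to $F(\delta)$.

\step{Step 1: The coarse profile.}
Let $V$ be the $1$-periodic function equal to $Az(1-z)$ on $[0,1]$. Let $R(\delta)$ be the set of the $z\in[0,1)$ such that
\begin{equation}\label{record}
V(z)-\delta z\ge V(z')-\delta z'\qquad\text{for every }z'>z .
\end{equation}
Set $r:=\delta/A$ and $z_-(\delta):=(1-r)/2$. On $[0,1]$ we have $V(z)-\delta z=A\big(z_-^2-(z-z_-)^2\big)$, and on each later period this function is lowered by $Ar$. Hence
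$$
R(\delta)=[\,z_-(\delta),\ z_-(\delta)+\sqrt r\,]\subseteq(0,1).
$$
The left endpoint is strictly decreasing in $\delta$, and the right endpoint is strictly increasing.

Spread the mass $F(\delta_1)$ uniformly on $R(\delta_1)$, and add the image of the measure $dF$ under $z_-$. We get a measure without atoms which gives mass $F(\delta)$ to $R(\delta)$ for all $\delta\in[\delta_1,\delta_0]$. By approximating its distribution function, we find a measure $\nu$ on $\R$, with a continuous, positive and $1$-periodic density, such that
\begin{equation}\label{nu}
\Big|\frac1{\nu(R(\delta))}-\Phi(q)\Big|\le\frac\eta2\qquad\text{for every }q\in[q_0,q_1].
\end{equation}

\step{Step 2: The layers.}
Let $\bar\nu:=\nu([0,1])$ and let $k$ be a large integer. Define an increasing sequence $(\zeta_i)_{i\in\Z}$ by $\zeta_0=0$ and $\nu([\zeta_i,\zeta_{i+1}])=\bar\nu/(2k)$. For $k$ large, the ratio of the lengths of two consecutive intervals lies between $2/3$ and $3/2$. Let $Z_+$ be the set of the $\zeta_i$ with $i$ odd, and $Z_-$ the set of those with $i$ even. Up to additive constants we set
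$$
W_+:=V-4A\,{\rm dist}(\cdot,Z_+),\qquad W_-:=-4A\,{\rm dist}(\cdot,Z_-).
$$
These functions are $1$-periodic and $|W_\pm'|\le5A=c_0$. So $a_\pm:=1+W_\pm'$ satisfy \eqref{apm}.

Since $|V'|+\delta\le2A$, the function $W_\pm(z)-\delta z$ has local maxima only at the points of $Z_\pm$. Moreover, if $\zeta_i\in Z_\mp$, its value at $\zeta_{i+1}$ exceeds its value at $\zeta_i$ by at least
$$
\big(\tfrac23\cdot4A-2A\big)(\zeta_{i+1}-\zeta_i)>0 .
$$
Therefore $\Ts^q_\pm$ maps $Z_\mp$ into $Z_\pm$, and $\Ts^q_-(\zeta_i)=\zeta_{i+1}$ for $i$ odd.

Call $z\in Z_+$ a {\it record} if the inequality in \eqref{record} holds for all $z'\in Z_+$ with $z'>z$. For $i$ even, $\Ts^q_+(\zeta_i)$ is the first record after $\zeta_i$. So the orbit visits all the records in turn, one per cycle. If $n_k(\delta)$ is the number of records in $[0,1)$, we obtain
$$
\rho(q)=\frac1{n_k(\delta)} .
$$

\step{Step 3: Conclusion.}
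Every point of $Z_+\cap R(\delta)$ is a record. On a compact subset of $[0,1]\setminus R(\delta)$ inequality \eqref{record} fails by a fixed amount, so such a set contains no record for $k$ large. Since $\nu$ has no atoms, $n_k(\delta)/k\to\nu(R(\delta))/\bar\nu$ as $k\to+\infty$. The functions $n_k$ are nondecreasing and the limit is continuous and positive, so the convergence is uniform on $[\delta_1,\delta_0]$. In view of \eqref{nu}, the theorem holds with $\gamma:=\bar\nu/k$ for $k$ large.
\end{proof}

\begin{remark}[\bf Paris' law]
The stress intensity factor of the homogenized specimen at the peak of a cycle is proportional to $\sqrt q$. The choice $\Phi(q)=q^{m/2}$ thus gives Paris' law with exponent $m$, for any $m>0$ and with any prescribed accuracy. By \eqref{window}, there are constant amplitudes for which $q$ stays in a compact subinterval of $(q_*,1)$ along the whole weak segment. The material constant in the law is proportional to the period $\eps$ of the microstructure.
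\end{remark}

\section{A criterion for the absence of fatigue}\label{absence}

We return to arbitrary $N$ and $p$. Let $f_n$ and $g_n$ be bulk and surface energy densities as in \cite[Section 8]{GP}. Thus $f_n(x,\cdot)$ is convex and of class $C^1$ with uniform $p$-growth, and $g_n$ lies between two positive constants. Let $f$ and $g$ be the effective densities defined there by $\Gamma$-convergence. We assume in addition that $f_n(x,\cdot)$ is positively homogeneous of degree $p$.

Fix $\psi\in W^{1,p}(\Om)\cap L^\infty(\Om)$. For a crack $K$ we set
$$
e^\pm(K):=\inf\{\Es^b(u):u\in AD(\pm\psi,K)\},\qquad R^\pm(K):=e^\pm(\emptyset)-e^\pm(K).
$$
The same quantities for $f_n$ and $g_n$ carry the index $n$.

We use the following consequence of the compactness and lower semicontinuity of $\sigma$-convergence \cite[Sections 4, 5 and 7]{GP}. If $\hs^{N-1}(K_n)$ is bounded, then along a subsequence there exists a crack $K$ such that
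\begin{equation}\label{lsc}
\Es^s(K)\le\liminf_n\Es^s_n(K_n),\qquad e^\pm(K)\le\liminf_ne^\pm_n(K_n).
\end{equation}
Here $K$ is the $\sigma$-limit of $K_n$. The second inequality is obtained by applying those results to almost minimizers, truncated at $\pm\|\psi\|_\infty$. Moreover $e_n^\pm(\emptyset)\to e^\pm(\emptyset)$, by the $\Gamma$-convergence of the bulk energies in $W^{1,p}(\Om)$.

\begin{theorem}\label{nofatigue}
Let $\lambda_n:[0,T_n]\to[-\Lambda,\Lambda]$ be arbitrary absolutely continuous functions. Let $(u_n(t),K_n(t))$ be a quasistatic evolution for $f_n$ and $g_n$ with boundary datum $\lambda_n(t)\psi$. Assume that
\begin{equation}\label{sum}
\Lambda^p\big(R^+(K)+R^-(K)\big)<\Es^s(K)\qquad\text{for every crack $K$ of positive measure.}
\end{equation}
Then $\hs^{N-1}(K_n(T_n))\to0$. If every $f_n(x,\cdot)$ is even, or if $\lambda_n\ge0$, the term $R^-$ can be omitted from \eqref{sum}.
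\end{theorem}

\begin{proof}
Fix $n$ and drop it from the notation. The functions $e^\pm(t):=e^\pm(K(t))$ are nonincreasing, and the functions $\mu_\pm:=(\lambda^\pm)^p$ are absolutely continuous. By minimality and homogeneity, the bulk energy at time $t$ is $\mu_+e^++\mu_-e^-$. As in the proof of Proposition \ref{evolutions}, the power of the load is $\dot\mu_+e^++\dot\mu_-e^-$. Integrating by parts in the energy balance we obtain
$$
\Es^s(K(T))=\Es^s(K(0))+\sum_\pm\int_{[0,T]}\mu_\pm\,d(-e^\pm).
$$
The minimality at time $0$ gives $\Es^s(K(0))\le\sum_\pm\mu_\pm(0)R^\pm(K(0))$. Therefore
\begin{equation}\label{apriori}
\Es^s_n(K_n(T_n))\le\Lambda^p\big(R_n^+(K_n(T_n))+R_n^-(K_n(T_n))\big).
\end{equation}
If $f_n$ is even, then $e^+=e^-$ and $\mu_++\mu_-\le\Lambda^p$. If $\lambda_n\ge0$, then $\mu_-=0$. In both cases \eqref{apriori} holds without $R_n^-$.

The right hand side of \eqref{apriori} is bounded, so from any subsequence we can extract one along which \eqref{lsc} holds for $K_n(T_n)$. Then
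$$
\Es^s(K)\le\limsup_n\Es^s_n(K_n(T_n))\le\Lambda^p\big(R^+(K)+R^-(K)\big).
$$
By \eqref{sum} the crack $K$ has measure zero. So the right hand side vanishes, and the conclusion follows.
\end{proof}

\begin{remark}
In the specimen of Section \ref{setting} we have $R^+=R^-$, and \eqref{sum} holds when $\Lambda^2G^*<1/2$. Hence no composite with the same effective energies, in the class of Theorem \ref{nofatigue}, shows fatigue below one half of Griffith's threshold in energy. By Remark \ref{twophase} fatigue does occur above the fraction $1/(1+c_0)$ of that threshold. We do not know whether laminates of large contrast reach the value $1/2$.
\end{remark}

\end{document}
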